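\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Bo}{\mathfrak{B}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\gd}{\textsf{\scriptsize ---}}
\newcommand{\pos}[1]{\langle #1\rangle}
\DeclareMathOperator{\coz}{coz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{On pointfree universal completions\\ without regularity, units or choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

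\begin{abstract}
Mozo Carollo described the universal completion as a space of continuous real functions on a Boolean frame in two cases: for $\CC(L)$ with $L$ completely regular, and for Archimedean Riesz spaces with a weak unit. We remove both hypotheses, working in ZF. For an arbitrary frame $L$ we characterize the Riesz spaces of functions on $L$, and more generally of sections of a line bundle, that are universally completed by passing to the Booleanization. It follows that every Archimedean Riesz space has a largest universal completion, formed by the sections of a canonical line bundle on its frame of bands. The bundle cannot be dispensed with: we prove that the Maeda-Ogasawara-Vulikh theorem without a unit, in its classical or its pointfree form, is equivalent to the axiom of choice. Finally, we show that uniqueness of universal completions is a strictly weaker choice principle, which follows neither from dependent choice nor from the prime ideal theorem.
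\end{abstract}
\end{frontmatter}

\section*{Introduction}

Representation theorems often use the axiom of choice (AC) only to produce points, and then become theorems of ZF once spaces are replaced by frames. Our goal is to find the exact extent of this phenomenon for the universal completion of a Riesz space.

All Riesz spaces in this paper are real and Archimedean. Such a space is \emph{universally complete} if it is Dedekind complete and every disjoint set of positive elements has a supremum. A \emph{universal completion} of $R$ is a Riesz embedding of $R$ as an order dense subspace of a universally complete space. By the theorem of Maeda-Ogasawara \cite{MO42} and Vulikh \cite{V47}, one is provided by the space $\CC^\infty(K)$ of continuous extended real functions that are finite on a dense set, where $K$ is the Stone space of the algebra $\Ba(R)$ of bands of $R$; see \cite{LZ71}. The classical proof uses choice twice: for the points of $K$, and for a maximal disjoint system that serves as a unit. Buskes and van Rooij studied the role of the ultrafilter theorem in representations of Riesz spaces \cite{BR92}, and gave a constructive proof that universal completions exist \cite{BR96}.

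Mozo Carollo \cite[Theorem 3.2]{MC} proved that, for a completely regular frame $L$, the universal completion of $\CC(L)$ is $\CC(\Bo(L))$, where $\Bo(L)$ is the Booleanization. He also proved that the universal completion of a Riesz space $R$ with a weak unit is $\CC(\Ba(R))$ \cite[Theorem 7.4]{MC}. Closely related is the pointfree treatment of essential completions of $\ell$-groups with weak unit by Banaschewski and Hager \cite{BH13}. These results dispose of the first use of choice, and avoid the second by assuming a unit.

After introducing line bundles on frames in Section 2, we prove in Section 3 a completion theorem for arbitrary frames and arbitrary Riesz spaces of sections, in which complete regularity is replaced by a necessary and sufficient condition (Theorem \ref{main}). It yields the universal completion of $\CC(L)$ for every frame $L$. In Section 4 we apply it to an arbitrary Riesz space $R$, and obtain a largest universal completion $\CC(\Ba(R),\xi_R)$ with no unit and no choice (Theorem \ref{rep}).

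One would like to replace $\CC(\Ba(R),\xi_R)$ by $\CC(\Ba(R))$. Our principal result, in Section 5, is that this is possible for all $R$ if and only if AC holds (Theorem \ref{AC}). The classical Maeda-Ogasawara-Vulikh theorem is likewise equivalent to AC, even when restricted to AM-spaces. Finally, in Section 6 we identify the principle that is equivalent to the uniqueness of universal completions, and show that it is unprovable in ZF but strictly weaker than AC.

\section{Background}

We work in ZF, including Foundation. The standard facts recalled in this section need no choice. We refer to \cite{LZ71} for Riesz spaces and to \cite{BB97,PP12} for frames and their real functions.

\subsection{Riesz spaces}

A Riesz subspace $R$ of $E$ is \emph{order dense} if for each $0<h\in E$ there is an $f\in R$ with $0<f\le h$. In this situation we write
\[
A_h=\{f\in R\mid 0\le f\le h\}\qquad(h\in E^+),
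\]
and the following hold:
\begin{enumerate}[(O1)]
\item $h=\bigvee^E A_h$ for every $h\in E^+$;
\item suprema in $R$ are also suprema in $E$.
\end{enumerate}
Indeed, if $k\in E$ bounds $A_h$ and $h\not\le k$, take $d\in R$ with $0<d\le h-h\wedge k$. Then $A_h+d\subseteq A_h$, against the Archimedean property. Similarly, if $f=\bigvee^R A$, if $k\in E$ bounds $A$ and if $d\in R$ satisfies $0<d\le f-f\wedge k$, then $f-d$ is a smaller bound of $A$ in $R$.

A \emph{weak unit} is an element $u\ge0$ that is disjoint from no nonzero element. The bands of $R$ are the disjoint complements $A^\perp$ of its subsets, and they form a complete Boolean algebra $\Ba(R)$. The band generated by $f$ is denoted by $[f]$. On $R^+$, the map $f\mapsto[f]$ preserves binary meets and joins.

\subsection{Frames}

For $a$ in a frame $L$, we write $a^*$ for the pseudocomplement and $\dn a$ for the frame $\{b\in L\mid b\le a\}$. The \emph{regular} elements $a=a^{**}$ form the Boolean frame $\Bo(L)$. The map $\beta\colon L\to\Bo(L)$, $a\mapsto a^{**}$, is a frame homomorphism, and it sends only $0$ to $0$.

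We call an ideal $J$ of a Boolean frame \emph{lateral} if it contains the join of each of its pairwise disjoint subsets. Such an ideal also contains the join of any family $(b_\alpha)$ in $J$ indexed by an ordinal, since the elements $b_\alpha\wedge(\bigvee_{\gamma<\alpha}b_\gamma)^*$ are disjoint and have the same join.

\subsection{Continuous real functions}

An element $f$ of $\CC(L)$ is given by elements $f(p,\gd)$ and $f(\gd,q)$ of $L$, for $p,q\in\Q$, such that
\begin{enumerate}[(r1)]
\item $f(p,\gd)\wedge f(\gd,q)=0$ if $p\ge q$,
\item $f(p,\gd)\vee f(\gd,q)=1$ if $p<q$,
\item $f(p,\gd)=\bigvee_{r>p}f(r,\gd)$ and $f(\gd,q)=\bigvee_{r<q}f(\gd,r)$,
\item $\bigvee_p f(p,\gd)=1=\bigvee_q f(\gd,q)$.
\end{enumerate}
These functions form an Archimedean $f$-algebra with identity. One has $f\le g$ iff $f(p,\gd)\le g(p,\gd)$ for all $p$, iff $g(\gd,q)\le f(\gd,q)$ for all $q$. Further,
\begin{gather*}
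(-f)(p,\gd)=f(\gd,-p),\qquad (f\vee g)(p,\gd)=f(p,\gd)\vee g(p,\gd),\\
(f+g)(p,\gd)=\textstyle\bigvee_r f(r,\gd)\wedge g(p-r,\gd),
\end{gather*}
and, for $f,g\ge0$ and $p>0$,
\begin{equation}\label{product}
\begin{aligned}
(fg)(p,\gd)&=\textstyle\bigvee_{r>0}f(r,\gd)\wedge g(p/r,\gd),\\
(fg)(\gd,p)&=\textstyle\bigvee_{r>0}f(\gd,r)\wedge g(\gd,p/r).
\end{aligned}
\end{equation}
The \emph{cozero element} $\coz f=f(\gd,0)\vee f(0,\gd)$ is $0$ iff $f=0$, and is $1$ iff $f$ is invertible. Moreover $\coz(fg)=\coz(|f|\wedge|g|)=\coz f\wedge\coz g$ and $\coz(|f|+|g|)=\coz f\vee\coz g$.

Frame homomorphisms induce homomorphisms of these algebras. In particular, $x\mapsto a\wedge x$ induces the \emph{restriction} $\CC(L)\to\CC(\dn a)$. A relation holds \emph{on $a$} if it holds after restriction. Functions on the members of a cover that agree on pairwise meets are the restrictions of a unique function on $L$.

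If $L$ is Boolean, each antitone $\sigma\colon\Q\to L$ with $\bigvee_p\sigma(p)=1$ and $\bigwedge_p\sigma(p)=0$ determines an $f\in\CC(L)$ by $f(p,\gd)=\bigvee_{r>p}\sigma(r)$.

\section{Line bundles on frames}

The following is the usual description of an oriented real line bundle by transition functions.

\begin{definition}
A \emph{line bundle} $\xi$ on a frame $L$ consists of a family $(a_i)_{i\in I}$ in $L$ with join $1$ and of functions $g_{ij}\in\CC(\dn(a_i\wedge a_j))^+$ such that
\[
g_{ii}=1\quad\text{and}\quad g_{ij}g_{jk}=g_{ik}\ \text{ on }a_i\wedge a_j\wedge a_k.
\]
A \emph{section} is a family $f=(f_i)\in\prod_i\CC(\dn a_i)$ with $f_i=g_{ij}f_j$ on $a_i\wedge a_j$ for all $i,j$. We denote the set of sections by $\CC(L,\xi)$ and put $\coz f=\bigvee_i\coz f_i$. The bundle is \emph{trivial} if some section $u\ge0$ has $\coz u=1$.
\end{definition}

Since $g_{ij}$ is positive with positive inverse $g_{ji}$, the sections form a Riesz subspace of the product, and $a_i\wedge\coz f=\coz f_i$. Hence $\coz f=0$ iff $f=0$, and $\coz(|f|\wedge|g|)=\coz f\wedge\coz g$. The one-element cover gives back $\CC(L)$. If $\xi$ is trivial, then $\CC(L,\xi)\simeq\CC(L)$: send $f$ to the function obtained by gluing the $f_iu_i^{-1}$.

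Now let $\xi$ be a line bundle on a Boolean frame $B$. For $b\in B$, let $\chi_bf$ be the section that agrees with $f$ on $b$ and vanishes on $b^*$. Then $\coz(\chi_bf)=b\wedge\coz f$. For $f,g\ge0$ we have $(\chi_bf-g)^+=\chi_b(f-g)^+$, so that
\begin{equation}\label{local}
\chi_bf\le g\iff b\wedge\coz (f-g)^+=0 .
\end{equation}
For $k\in I$, let $s^k_i$ be equal to $g_{ik}$ on $a_i\wedge a_k$ and to $0$ on $a_i\wedge a_k^*$. This defines a positive section $s^k$ with $\coz s^k=a_k$.

We call a set $A$ of positive sections \emph{locally bounded} if for each $b\ne0$ there are $0\ne c\le b$ and a section $g$ such that $\chi_cf\le g$ for all $f\in A$. The next result extends \cite[Corollary 2.2]{MC}.

\begin{proposition}\label{boolean}
Let $\xi$ be a line bundle on a Boolean frame $B$, and let $F=\CC(B,\xi)$.
\begin{enumerate}[\rm(1)]
\item Each nonempty locally bounded $A\subseteq F^+$ has a supremum $h$, given by $h_i(p,\gd)=\bigvee_{f\in A}f_i(p,\gd)$. In particular, $\coz h=\bigvee_{f\in A}\coz f$, and $\bigvee_{b\in D}\chi_bf=\chi_{\bigvee D}f$ for $f\in F^+$ and $\emptyset\ne D\subseteq B$.
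\item $F$ is universally complete.
\item $\Ba(F)\simeq B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\sigma_i(p)=\bigvee_{f\in A}f_i(p,\gd)$ is antitone and its values have join $a_i$. Suppose that $b=\bigwedge_p\sigma_i(p)\ne0$, and take $c$ and $g$ for this $b$. Then $c=c\wedge\sigma_i(p)\le g_i(p,\gd)$ for all $p$, so $c=0$ by (r1) and (r4), a contradiction. Thus $\sigma_i$ determines an $h_i\in\CC(\dn a_i)$, and $h_i(p,\gd)=\sigma_i(p)$ by (r3).

This formula shows that $h_i$ is the supremum of the $f_i$, and remains so on every $a\le a_i$. Multiplication by $g_{ij}$ is an order automorphism, so $h_i=g_{ij}h_j$ on $a_i\wedge a_j$. Hence $h$ is a section, and it is the supremum of $A$.

(2) Bounded subsets of $F^+$ are locally bounded, so $F$ is Dedekind complete. A disjoint set $A\subseteq F^+$ is locally bounded too. Indeed, given $b\ne0$, take $c=b\wedge\coz g$ if this is nonzero for some $g\in A$; otherwise take $c=b$ and $g=0$.

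(3) Let $F_b=\{f\in F\mid\coz f\le b\}$. The sections $\chi_bs^k$ show that $b=\bigvee_{f\in F_b}\coz f$. For $A\subseteq F$ we have $A^\perp=F_c$, where $c=(\bigvee_{f\in A}\coz f)^*$. In particular $F_b=(F_{b^*})^\perp$, and $b\mapsto F_b$ is an order isomorphism onto $\Ba(F)$.
\end{proof}

\section{The universal completion over an arbitrary frame}

Let $\xi$ be a line bundle on any frame $L$. The map $\beta$ restricts to homomorphisms $\dn a\to\dn\beta(a)$, and these commute with restrictions. Applying them to the data of $\xi$, we obtain a line bundle $\beta\xi$ on $\Bo(L)$ and a Riesz homomorphism
\[
\Upsilon\colon\CC(L,\xi)\to\CC(\Bo(L),\beta\xi),\qquad (f_i)\mapsto(\beta\circ f_i).
\]
It satisfies $\coz\Upsilon(f)=(\coz f)^{**}$, so it is injective.

\begin{lemma}\label{bound}
Let $R$ be order dense in $E$, let $h\in E^+$ and let $0<e\in R$. There are $n\ge1$ and $d\in R$ such that $0<d\le e$ and $d\wedge(f-ne)^+=0$ for all $f\in A_h$.
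\end{lemma}

\begin{proof}
Take $n$ with $ne\not\le h$, and $d\in R$ with $0<d\le(e-h/n)^+$. Then $d$ is disjoint from $(h-ne)^+$, which dominates $(f-ne)^+$ for $f\in A_h$.
\end{proof}

A universal completion $\nu\colon R\to F$ will be called the \emph{largest} one if, for every Riesz embedding $\mu\colon R\to E$ with order dense image, there is exactly one Riesz embedding $T\colon E\to F$ with $T\mu=\nu$. This property determines $(F,\nu)$ up to a unique isomorphism. Under AC, it is classical that every universal completion has it; compare also Conrad's essential closure \cite{C71}.

\begin{theorem}\label{main}
Let $\xi$ be a line bundle on a frame $L$ and let $R$ be a Riesz subspace of $\CC(L,\xi)$. TFAE:
\begin{enumerate}[\rm(1)]
\item $\Upsilon\colon R\to\CC(\Bo(L),\beta\xi)$ is a universal completion of $R$.
\item For each regular $a\ne0$ in $L$ there is a nonzero $f\in R$ with $\coz f\le a$.
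\item $\Upsilon\colon R\to\CC(\Bo(L),\beta\xi)$ is the largest universal completion of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For regular $a$, we have $\coz f\le a$ iff $\coz\Upsilon(f)\le a$. So we may assume that $L$ is Boolean and that $\Upsilon$ is the inclusion of $R$ in $F=\CC(L,\xi)$. By Proposition \ref{boolean}, (1) then says that $R$ is order dense in $F$. Trivially (3) implies (1).

\smallskip\noindent(1)$\implies$(2): Take $k$ with $a\wedge a_k\ne0$, and $f\in R$ with $0<f\le\chi_as^k$.

\smallskip\noindent(2)$\implies$(1): Let $0<h\in F$, and take $0<f\in R$ with $\coz f\le\coz h$. Since $h\wedge f>0$, there is an $n$ such that
\[
b=\coz\bigl((h\wedge f)-f/n\bigr)^+\ne0 .
\]
We have $b\le\coz f$, and $\chi_bf/n\le h$ by \eqref{local}. Take $0<g\in R$ with $\coz g\le b$. Then $g\wedge(f/n)\in R$ and $0<g\wedge(f/n)\le\chi_bf/n\le h$.

\smallskip\noindent(1) and (2)$\implies$(3): Let $R$ be also order dense in $E$, and let $h\in E^+$. The set $A_h$ is locally bounded in $F$. Indeed, given $b\ne0$, take $0<e\in R$ with $\coz e\le b$, and take $n$ and $d$ as in Lemma \ref{bound}. Then $c=\coz d$ satisfies $0\ne c\le b$, and $\chi_cf\le ne$ for all $f\in A_h$ by \eqref{local}. So we can define
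\[
Th=\textstyle\bigvee^FA_h .
\]

We claim that $Th=\bigvee^FA$ for each nonempty $A\subseteq R^+$ with $\bigvee^EA=h$. As $A\subseteq A_h$, this supremum exists and is at most $Th$. Each $f\in A_h$ is the supremum of $\{f\wedge g\mid g\in A\}$ in $E$, hence in $R$, hence in $F$ by (O2). Thus $f\le\bigvee^FA$, which proves the claim.

By (O1), we may apply the claim to the set of all sums, and to the set of all meets, of an element of $A_h$ and an element of $A_{h'}$. This gives
\[
T(h+h')=Th+Th'\quad\text{and}\quad T(h\wedge h')=Th\wedge Th'.
\]
Clearly $T$ is positively homogeneous and fixes $R^+$. So it extends to a Riesz homomorphism $E\to F$ that fixes $R$. It is injective, because $h>0$ implies $A_h\ne\{0\}$.

If $T'\colon E\to F$ is any Riesz embedding that fixes $R$, then $f\le h$ iff $f\le T'h$, for $f\in R$. Hence $T'h=Th$ for $h\in E^+$, by (O1) in $F$.
\end{proof}

In the presence of a weak unit there are no other universal completions.

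\begin{proposition}\label{ideal}
Let $\xi$ be a line bundle on a Boolean frame $B$, and let $E$ be a universally complete, order dense Riesz subspace of $F=\CC(B,\xi)$. For each $h\in F^+$, the set
\[
J_h=\{b\in B\mid\chi_bh\in E\}
\]
is a lateral ideal that contains $\coz e$ for every $e\in E$. In particular, $E=F$ if $E$ has a weak unit.
\end{proposition}

\begin{proof}
Let $k\in F$ and $0\le k\le e\in E$. The set $\{f\in E\mid0\le f\le k\}$ has a supremum in $E$, and this supremum is $k$ by (O1) and (O2). So $E$ is an ideal of $F$, and therefore $J_h$ is an ideal of $B$. If $D\subseteq J_h$ is nonempty and disjoint, then $\{\chi_bh\mid b\in D\}$ has a supremum in $E$. By (O2) and Proposition \ref{boolean} it is $\chi_{\bigvee D}h$. Thus $J_h$ is lateral.

For $e\in E^+$, put $c_n=\coz(e-h/n)^+$. By \eqref{local}, $\chi_{c_n}h\le ne$, so $c_n\in J_h$. The elements $(e-h/n)^+$ have supremum $e$, whence $\coz e=\bigvee_nc_n\in J_h$. If $e$ is a weak unit of $E$, then $(\coz e)^*=0$ by Theorem \ref{main}(2). So $1\in J_h$, that is, $h\in E$.
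\end{proof}

Let $L_c$ be the subframe of $L$ formed by all joins of cozero elements of functions in $\CC(L)$.

\begin{corollary}\label{frames}
Let $L$ and $M$ be arbitrary frames.
\begin{enumerate}[\rm(1)]
\item Up to isomorphism, $\CC(L)$ has exactly one universal completion, namely $\CC(\Bo(L_c))$.
\item The map $\Upsilon\colon\CC(L)\to\CC(\Bo(L))$ is the universal completion iff every nonzero regular element of $L$ lies above a nonzero cozero element.
\item The universal completions of $\CC(L)$ and $\CC(M)$ are Riesz isomorphic iff $\Bo(L_c)\simeq\Bo(M_c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $f(p,\gd)=\coz(f-p)^+$ and $f(\gd,q)=\coz(q-f)^+$, we have $\CC(L)=\CC(L_c)$. Condition (2) of Theorem \ref{main} holds in $L_c$ by its definition. The constant $1$ remains a weak unit in every universal completion, so (1) follows from Theorem \ref{main} and Proposition \ref{ideal}. Part (2) is a case of Theorem \ref{main}, and (3) follows from (1) and Proposition \ref{boolean}(3).
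\end{proof}

\begin{remark}
If $L$ is completely regular then $L=L_c$, and we recover \cite[Theorem 3.2]{MC}. The condition in (2) is strictly weaker. It holds for the non-regular space obtained from $\R$ by declaring $\{1/n\mid n\ge1\}$ closed, in which every nonempty open set contains an open interval. It fails for a connected three-point space with two isolated points, where $\CC(L)=\R$ and $\CC(\Bo(L))=\R^2$.
\end{remark}

\section{A pointfree representation without a weak unit}

Let $R$ be any Riesz space. We apply the spectral construction of \cite[Section 7]{MC} to all $e\in R^+$ at once, and keep track of the changes of unit. Write $\pos f=[f^+]$. This is monotone in $f$, and
\begin{enumerate}[(a)]
\item $\pos{f\vee g}=\pos f\vee\pos g$, $\ \pos f\wedge\pos{-f}=0$, and $\pos{\lambda f}=\pos f$ for $\lambda>0$;
\item $\pos f\wedge\pos g\le\pos{f+g}\le\pos f\vee\pos g$;
\item $\pos f=\bigvee_n\pos{f-g/n}$ for $g\ge0$.
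\end{enumerate}
Here (b) follows from $2(f\wedge g)\le f+g\le2(f\vee g)$, and (c) holds because the elements $(f-g/n)^+$ have supremum $f^+$.

\begin{lemma}\label{ratio}
For $e\in R^+$ and $f\in R$, the formulas
\[
(f/e)(p,\gd)=[e]\wedge\pos{f-pe},\qquad(f/e)(\gd,q)=[e]\wedge\pos{qe-f}
\]
define a function $f/e\in\CC(\dn[e])$. The map $f\mapsto f/e$ is a Riesz homomorphism with $e/e=1$ and $\coz(f/e)=[e]\wedge[f]$. Moreover, for $d\in R^+$,
\begin{equation}\label{chain}
f/e=(f/d)(d/e)\quad\text{on }[d]\wedge[e].
\end{equation}
\end{lemma}

\begin{proof}
Relation (r1) follows from (a), and (r3) from (c). Relation (r2) follows from (b) applied to $(f-pe)+(qe-f)=(q-p)e$. For (r4), note that $\pos{ne\pm f}\ge\pos{e-|f|/n}$ and use (c).

The formulas for $e/e$ and $\coz(f/e)$ are immediate, as is the preservation of negatives and binary joins. By (b),
\[
\pos{f-re}\wedge\pos{g-(p-r)e}\le\pos{f+g-pe},
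\]
so $f/e+g/e\le(f+g)/e$. Changing the signs of $f$ and $g$ gives equality. An additive monotone map into an Archimedean space is real linear, so $f\mapsto f/e$ is a Riesz homomorphism.

It suffices to prove \eqref{chain} for $f\ge0$. For rationals $p,r>0$ we have $f-pe=(f-rd)+r(d-\frac pre)$. Hence, by (b),
\[
\pos{f-rd}\wedge\pos{d-\tfrac pre}\le\pos{f-pe},\qquad
\pos{rd-f}\wedge\pos{\tfrac pre-d}\le\pos{pe-f}.
\]
By \eqref{product}, the first inequality gives $(f/d)(d/e)\le f/e$ on $[d]\wedge[e]$, and the second gives the converse.
\end{proof}

By the lemma, the cover $([e])_{e\in R^+}$ and the restrictions $g_{ed}$ of $d/e$ to $[e]\wedge[d]$ form a line bundle $\xi_R$ on $\Ba(R)$. Also, $m(f)=(f/e)_{e\in R^+}$ is a section of $\xi_R$ for each $f\in R$.

\begin{theorem}\label{rep}
For every Riesz space $R$, the map $m\colon R\to\CC(\Ba(R),\xi_R)$ is the largest universal completion of $R$.
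\end{theorem}

\begin{proof}
By Lemma \ref{ratio}, $m$ is a Riesz homomorphism with $\coz m(f)=[f]$, so it is injective. Every nonzero band contains a nonzero element. Thus $m(R)$ satisfies condition (2) of Theorem \ref{main}.
\end{proof}

If $R$ has a weak unit $e$, then $\coz m(e)=1$. So $\xi_R$ is trivial, and we recover \cite[Theorem 7.4]{MC}.

\section{The Maeda-Ogasawara-Vulikh theorem and the axiom of choice}

That triviality of bundles can express choice goes back to Blass \cite{B83}, who considered discrete spaces and arbitrary structure groups. Here the group is fixed and the Boolean frame varies. We shall need a way of extracting a finite set canonically from a family of finite sets. We give it in a generality that will also serve in Section 6.

Fix a class of sets, called \emph{small}, which contains the finite sets, is closed under subsets, and contains $\bigcup_{z\in Z}Y_z$ whenever it contains $Z$ and all the $Y_z$. Images of small sets are then small. A set $Z$ \emph{pins} a family $\cF$ of finite sets if it meets every member of $\cF$, and $\cF$ is \emph{pinned} if some small set pins it. For a finite set $r$, let
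\[
\cF/r=\{s\setminus r\mid r\subseteq s\in\cF\}.
\]
We call $r$ a \emph{root} of $\cF$ if $\cF/r$ is not pinned. Every member of $\cF$ is a root, and every root is contained in a member. Let $M_n(\cF)$ be the set of those roots, minimal under inclusion, that have at most $n$ elements. When small means finite, the next lemma is a familiar fact of sunflower type; compare \cite{KS20}.

\begin{lemma}\label{roots}
For every $n$ and every family $\cF$ of finite sets, $M_n(\cF)$ is small.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, or if $\cF$ is not pinned, then $M_n(\cF)\subseteq\{\emptyset\}$. Otherwise let $Z$ be a small set that pins $\cF$. Every root $r$ meets $Z$, for otherwise $Z$ would pin $\cF/r$. If $r$ is a minimal root and $z\in r$, then $r\setminus\{z\}$ is a minimal root of $\cF/\{z\}$. Therefore
\[
M_n(\cF)\subseteq\bigcup_{z\in Z}\bigl\{r\cup\{z\}\mid r\in M_{n-1}(\cF/\{z\})\bigr\},
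\]
and the right-hand side is small.
\end{proof}

The \emph{axiom of multiple choice} says that for every family $(X_i)_{i\in I}$ of nonempty sets there is a family of nonempty finite sets $Y_i\subseteq X_i$. In ZF it is equivalent to AC \cite[Theorem 9.1]{J73}. An \emph{AM-space} is a Banach lattice in which $\|f\vee g\|=\max(\|f\|,\|g\|)$ for $f,g\ge0$.

\begin{theorem}\label{AC}
In ZF, TFAE:
\begin{enumerate}[\rm(1)]
\item The axiom of choice.
\item Every line bundle on a Boolean frame is trivial.
\item Every Riesz space $R$ has $\CC(\Ba(R))$ as a universal completion.
\item Riesz spaces with isomorphic frames of bands have Riesz isomorphic largest universal completions.
\item Every Riesz space embeds order densely in $\CC^\infty(K)$ for some extremally disconnected compact Hausdorff space $K$.
\item Every AM-space embeds order densely in an Archimedean Riesz space with a weak unit.
\end{enumerate}
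\end{theorem}

\begin{proof}
(1)$\implies$(2): Well-order the index set of the bundle and put $b_k=a_k\wedge(\bigvee_{j<k}a_j)^*$. The sections $\chi_{b_k}s^k$ are disjoint, and their supremum has cozero element $1$.

\smallskip\noindent(2)$\implies$(3): This follows from Theorem \ref{rep}.

\smallskip\noindent(3)$\implies$(4): By Theorem \ref{main}, the completion in (3) is the largest one.

\smallskip\noindent(4)$\implies$(6): By Proposition \ref{boolean}, $R$ and $\CC(\Ba(R))$ have isomorphic frames of bands. The latter space is its own largest universal completion, and it has a weak unit.

\smallskip\noindent(1)$\implies$(5)$\implies$(6): The first implication is the classical theorem \cite[\S50]{LZ71}. The second holds because the constant $1$ is a weak unit.

\smallskip\noindent(6)$\implies$(1): We prove multiple choice; small will mean finite. Let $(X_i)_{i\in I}$ be a family of nonempty sets. Give $\Omega_i=(0,1)^{X_i}$ the product topology, and let $\Omega$ be the topological sum of the $\Omega_i$. Let $R$ consist of the bounded continuous functions $f\colon\Omega\to\R$ such that
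\[
f(t\omega)=tf(\omega)\qquad(\omega\in\Omega,\ 0<t<1).
\]
With the pointwise order and the supremum norm, $R$ is an AM-space. By (6), it is order dense in a space $E$ with a weak unit $u$. Fix $E$ and $u$. For $i\in I$ and $k\ge1$, consider the open set
\[
U_{i,k}=\{\omega\in\Omega_i\mid f(\omega)>1/k\text{ for some }f\in A_u\}.
\]

We claim that, for each $i$, some $U_{i,k}$ is nonempty and no $U_{i,k}$ is dense in $\Omega_i$. To see this, take any $x\in X_i$, and define $0<e\in R$ by $e(\omega)=\omega(x)$ on $\Omega_i$ and $e=0$ elsewhere. Since $u\wedge e>0$, there is an $f\in R$ with $0<f\le u\wedge e$. It belongs to $A_u$ and is positive at some point of $\Omega_i$. This proves the first assertion.

For the second, take $n$ and $d$ from Lemma \ref{bound} with $h=u$, and put
\[
V=\{\omega\in\Omega_i\mid d(\omega)>0\text{ and }ne(\omega)<1/k\}.
\]
As $0<d\le e$, there is an $\omega\in\Omega_i$ with $d(\omega)>0$. By homogeneity, $t\omega\in V$ for small $t$. So $V$ is a nonempty open set. For $f\in A_u$ we have $d\wedge(f-ne)^+=0$, and hence $f\le ne<1/k$ on $V$. Thus $V\cap U_{i,k}=\emptyset$, and the claim is proved.

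Let $U_i$ be the first nonempty term of the sequence $(U_{i,k})_k$. Let $\cF_i$ be the family of those finite $s\subseteq X_i$ for which there is a function $v\colon s\to(0,1)$ all of whose extensions in $\Omega_i$ lie in $U_i$. Since $U_i$ is open and nonempty, $\cF_i\ne\emptyset$. Since $U_i$ is not dense, there are a finite $Z\subseteq X_i$ and a function $w\colon Z\to(0,1)$ with no extension in $U_i$. This $Z$ pins $\cF_i$: if $s\cap Z=\emptyset$, then $v$ and $w$ have a common extension, with value $1/2$ at all other coordinates.

So $\cF_i$ has roots, and all of them are nonempty. Let $n_i$ be the least $n$ with $M_n(\cF_i)\ne\emptyset$. By Lemma \ref{roots},
\[
Y_i=\bigcup M_{n_i}(\cF_i)
\]
is a nonempty finite subset of $X_i$. The family $(Y_i)_{i\in I}$ is defined from $A_u$ alone; the auxiliary objects $x$, $d$, $Z$ and $w$ were used only to verify its properties.
\end{proof}

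\begin{remark}
It is order density that requires choice. By Theorem \ref{rep}, ZF proves that every Riesz space $R$ embeds in $\prod_{e\in R^+}\CC(\dn[e])\simeq\CC(B)$, where $B$ is the Boolean frame $\prod_{e\in R^+}\dn[e]$.
\end{remark}

\section{Uniqueness of the universal completion}

It remains to ask whether a Riesz space can have universal completions other than the largest one. Isomorphisms of completions are understood to commute with the embeddings. Consider the following statement.
\begin{enumerate}
\item[(U)] Every lateral ideal of a Boolean frame has a largest element.
\end{enumerate}

\begin{proposition}\label{unique}
Every Riesz space has, up to isomorphism, only one universal completion if and only if {\rm(U)} holds.
\end{proposition}

\begin{proof}
Assume (U), and let $E$ be a universal completion of $R$. By Theorem \ref{rep}, we may suppose that $R\subseteq E\subseteq F=\CC(\Ba(R),\xi_R)$. For $h\in F^+$, the lateral ideal $J_h$ of Proposition \ref{ideal} contains every principal band of $R$. Its largest element is therefore $1$, and $h\in E$. So $E=F$.

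Conversely, let $J$ be a lateral ideal of $B$ with no largest element. Replacing $B$ by $\dn\bigvee J$, we may assume that $\bigvee J=1$. The space $R=\{f\in\CC(B)\mid\coz f\in J\}$ is an ideal of $\CC(B)$, and it is universally complete by Proposition \ref{boolean}. It contains $\chi_b1$ for all $b\in J$, so it is order dense by Theorem \ref{main}. Thus $R$ and $\CC(B)$ are both universal completions of $R$. They are not even isomorphic as Riesz spaces: $1\notin R$, so $R$ has no weak unit by Proposition \ref{ideal}.
\end{proof}

We now place (U) between two purely set-theoretic statements. Call a set $X$ \emph{thin} if it belongs to every family of subsets of $X$ that contains the finite subsets and is closed under unions of chains. Call it \emph{well-thin} if the same holds with chains well-ordered by inclusion in place of arbitrary chains. The well-thin sets form the class $W$ used by Blass \cite{B77}.

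The thin sets form the least class that contains the finite sets and is closed under unions of chains, so we may argue by induction over them. Such inductions show, in turn, that subsets of thin sets are thin, that $X\cup Y$ is thin for thin $X$ and finite $Y$, that the same holds for thin $Y$, and that a union of thin sets with a thin index set is thin. The corresponding statements hold for well-thin sets. Well-orderable sets are well-thin, and well-thin sets are thin.

From now on, small means thin. By Lemma \ref{roots}, the set
\[
\tau(\cF)=\bigcup_n\bigcup M_n(\cF)
\]
is thin. If $\cF$ is pinned, then $\tau(\cF)$ pins it, since each member contains a minimal root and $\emptyset$ is not a root. So pinning sets never have to be chosen.

\begin{lemma}\label{fubini}
Let $Q\subseteq X\times Y$. Suppose that $Q_x=\{y\in Y\mid(x,y)\in Q\}$ is thin for each $x\in X$, and that $Q^y=\{x\in X\mid(x,y)\notin Q\}$ is thin for each $y\in Y$. Then $X$ or $Y$ is thin.
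\end{lemma}

\begin{proof}
We may assume that $X\cap Y=\emptyset$. For $x\in X$, let $N_x$ be the least subset of $X\cup Y$ that contains $x$, includes $Q_{x'}$ for each $x'\in N_x\cap X$, and includes $Q^y$ for each $y\in N_x\cap Y$. It is the union of a recursively defined sequence of thin sets, so it is thin.

If $y\in Y$ lies in $N_x\setminus N_{x'}$, then $(x',y)\notin Q$. Hence $x'\in Q^y\subseteq N_x$, and so $N_{x'}\subseteq N_x$. It follows that the sets $N_x\cap Y$ form a chain, whose union is thin. If $Y$ is not thin, some $y\in Y$ lies outside this union. Then $X=Q^y$ is thin.
\end{proof}

\begin{lemma}\label{free}
Let $\cF$ and $\cG$ be families of finite sets, neither of them pinned, and let $(Z_s)_{s\in\cF}$ and $(Z'_t)_{t\in\cG}$ be families of thin sets. Then there are $s\in\cF$ and $t\in\cG$ with $s\cap Z'_t=\emptyset=t\cap Z_s$.
\end{lemma}

\begin{proof}
Call such a pair \emph{free}. One of the families $\cF_m=\{s\in\cF\mid|s|\le m\}$ is not pinned, as otherwise $\bigcup_m\tau(\cF_m)$ would pin $\cF$. The same applies to $\cG$. So if the lemma fails, there is a counterexample in which the members of $\cF$ and $\cG$ have at most $m$ and $n$ elements, respectively. Take one with $m+n$ minimal. We have $\emptyset\notin\cF$, since otherwise any $t\in\cG$ that misses $Z_\emptyset$ would give a free pair.

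Let $\cF'$ be the set of roots $r$ of $\cF$ with $0<|r|<m$. For $r\in\cF'$, the family
\[
\cG_r=\{t\in\cG\mid r\cap Z'_t=\emptyset\}
\]
is pinned. Otherwise, by minimality, the lemma applies to $\cF/r$ and $\cG_r$, with $Z_s$ assigned to $s\setminus r$. It yields a free pair $(s\setminus r,t)$, and then $(s,t)$ is free.

Now assign $\tau(\cG_r)$ to each $r\in\cF'$. Then $\cF'$ and $\cG$ have no free pair, because $r\cap Z'_t=\emptyset$ implies that $t$ meets $\tau(\cG_r)$. By minimality, $\cF'$ is pinned by some thin set $P$.

The family $\cF^\circ=\{s\in\cF\mid s\cap P=\emptyset\}$ is not pinned, since $\cF$ is not. In particular it is not thin, for then its union would be a thin set pinning it. Let $x\in s\in\cF^\circ$. No nonempty proper subset of $s$ is a root of $\cF$, so $s\setminus\{x\}\in M_{m-1}(\cF/\{x\})$. By Lemma \ref{roots}, the members of $\cF^\circ$ that contain a given point form a thin set. Hence so do the members that meet a given thin set.

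By symmetry, $\cG$ has a non-thin subfamily $\cG^\circ$ with the same property. Let
\[
Q=\{(s,t)\in\cF^\circ\times\cG^\circ\mid t\cap Z_s\ne\emptyset\}.
\]
Each $Q_s$ is thin. Each $Q^t$ is thin too: there is no free pair, so its members meet $Z'_t$. This contradicts Lemma \ref{fubini}.
\end{proof}

\begin{theorem}\label{between}
If every set is well-thin, then {\rm(U)} holds. If {\rm(U)} holds, then every set is thin.
\end{theorem}

\begin{proof}
Let $J$ be a lateral ideal. The family $\{A\subseteq J\mid\bigvee A\in J\}$ contains the finite subsets of $J$ and is closed under unions of well-ordered chains. If $J$ is well-thin, it follows that $\bigvee J\in J$.

For the second assertion, suppose that $X$ is not thin. Let $S$ be the set of finite subsets of $X$, with the topology in which the sets
\[
N(s,Z)=\{t\in S\mid s\subseteq t,\ (t\setminus s)\cap Z=\emptyset\}\qquad(Z\subseteq X\text{ thin})
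\]
form a neighbourhood base at $s$. They are open, since $N(t,Z)\subseteq N(s,Z)$ for $t\in N(s,Z)$. A subset of $S$ is pinned precisely when the point $\emptyset$ is not in its closure.

Let $J$ be the set of pinned regular open subsets of $S$. A join of regular open sets has the same closure as their union, so $J$ is an ideal of the Boolean frame of regular open sets. It contains the clopen set $\{t\in S\mid x\in t\}$ for each $x\in X$. A largest element of $J$ would thus contain all singletons, and a thin set pinning it would include $X$. So $J$ has no largest element.

It remains to show that $J$ is lateral. Let $D\subseteq J$ be disjoint, and suppose that $\cF=\bigcup D$ is not pinned. For $s\in\cF$, let $U_s$ be the unique member of $D$ containing $s$. The family $(S\setminus U_s)/s$ is pinned, because $U_s$ is a neighbourhood of $s$. Hence the thin set
\[
Z_s=\tau(U_s)\cup\tau\bigl((S\setminus U_s)/s\bigr)
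\]
pins $U_s$ and satisfies $N(s,Z_s)\subseteq U_s$. By Lemma \ref{free}, there are $s,t\in\cF$ with $s\cap Z_t=\emptyset=t\cap Z_s$. Then $s\cup t\in N(s,Z_s)\cap N(t,Z_t)$, so $U_s=U_t$. Thus $t\in U_s$, and $t$ meets $Z_s$, a contradiction. Consequently $\cF$ is pinned and $\bigvee D\in J$.
\end{proof}

\begin{corollary}
Assume that ZF is consistent. The uniqueness of universal completions does not imply countable choice. It follows neither from the Boolean prime ideal theorem nor from dependent choice.
\end{corollary}

\begin{proof}
We apply Proposition \ref{unique} and Theorem \ref{between} in three known models.

Countable choice fails in the Feferman-Levy model \cite[Theorem 10.6]{J73}. This is a symmetric extension of a model of ZFC, whose filter of subgroups is generated by a decreasing sequence of normal subgroups $H_n$ ($H_n$ acts trivially on the first $n$ collapsing functions). Let a set $X$ of the model have the hereditarily symmetric name $\dot X$. Let $D_n$ consist of the names in the domain of $\dot X$ that are fixed by $H_n$, and let $Y_n$ be the set of their interpretations. By normality, the stabilizer of $\dot X$ preserves each $D_n$, so the sequence $(Y_n)$ is in the model. A ground model enumeration of $D_n$ gives a name fixed by $H_n$, so $Y_n$ is well-orderable in the model. As $X\subseteq\bigcup_nY_n$, the set $X$ is well-thin. Hence (U) holds.

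Cohen's first model satisfies the prime ideal theorem and has an infinite set $A\subseteq\R$ with no countably infinite subset \cite[Chapters 5 and 7]{J73}. The union of a chain of finite subsets of $A$ is countable, since $A$ is linearly ordered, and so it is finite. Thus $A$ is not thin, and (U) fails. (This failure can also be deduced from the results of Karagila and Schlicht on the cube $2^A$ in \cite{KS20}.)

By Shelah \cite{S84}, it is consistent with ZF and dependent choice that every set of reals, and so every subset of $\R^2$, has the Baire property. In such a model, let $Y$ be the union of a chain of meagre subsets of $\R$. Let $P$ be the set of those $(x,y)\in Y^2$ such that every member of the chain containing $x$ contains $y$. Its vertical sections are meagre, so $P$ is meagre by the Kuratowski-Ulam theorem. Then $Y^2=P\cup P^{-1}$ is meagre, and so is $Y$. Thus all thin subsets of $\R$ are meagre, $\R$ is not thin, and (U) fails.
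\end{proof}

We leave open whether (U) implies that every set is well-thin.

\end{document}
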